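# A midpoint proof of the Lovász–Szegedy characterization of testable graph properties

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lovász and Szegedy proved that a graph property is testable if and only if large typical induced subgraphs of its members are close to it in edit distance. We give a short, self-contained proof. The difficult implication comes from averaging a graph with a nearby weighted graph and measuring the set where the average stays away from 0 and 1. The proof needs no limit object and no Szemerédi or strong regularity lemma.

## 1. Introduction

Graphs are finite and simple, and $|G|$ is the number of vertices of $G$. A *graph property* is a class of graphs closed under isomorphism. For graphs on the same $n$ vertices put
$$d_1(G,H)=|E(G)\triangle E(H)|/n^2 .$$
Let $d_1(G,\mathcal P)$ be the minimum of this over $H\in\mathcal P$ on $V(G)$, or $\infty$ if there is no such $H$. Let $\mathbb G(k,G)$ be the graph on $[k]=\{1,\dots,k\}$ induced by a uniformly random sequence of $k$ distinct vertices of $G$. The cut distance $\delta_\square$ is recalled in Section 2.

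As in [LS10], a property $\mathcal P$ is *testable* if there is a property $\mathcal P'$ such that:

- **(T1)** $\Pr(\mathbb G(k,G)\in\mathcal P')\ge 2/3$ whenever $G\in\mathcal P$ and $1\le k\le |G|$.
- **(T2)** For every $\varepsilon>0$ there is $k_\varepsilon$ such that $\Pr(\mathbb G(k,G)\in\mathcal P')\le 1/3$ whenever $d_1(G,\mathcal P)\ge\varepsilon$ and $k_\varepsilon\le k\le |G|$.

**Theorem** (Lovász and Szegedy [LS10, Theorem 3.20]). *For every graph property $\mathcal P$ the following are equivalent.*

**(a)** *$\mathcal P$ is testable.*

**(b)** *For every $\varepsilon>0$ there are $\delta_0>0$ and $n_0$ such that, if $G\in\mathcal P$, $|G|,|H|\ge n_0$ and $\delta_\square(G,H)<\delta_0$, then $d_1(H,\mathcal P)<\varepsilon$.*

**(c)** *For every $\varepsilon>0$ there are $\delta_0>0$ and $n_0$ such that, if $H$ is an induced subgraph of $G\in\mathcal P$, $|H|\ge n_0$ and $\delta_\square(G,H)<\delta_0$, then $d_1(H,\mathcal P)<\varepsilon$.*

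### Previous proofs

The difficulty is the sufficiency of (c). Hereditary properties satisfy (c) trivially, so this direction contains the theorem of Alon and Shapira [AS] that they are testable. Condition (b) for triangle-free graphs yields the triangle removal lemma.

The proof in [LS10] is the only proof of the full theorem that I know. It rests on the existence of graph limits and the compactness of their space [LS06, LS07], and on the sampling and inverse counting theorems of [BCLSV]. It has three stages:

1. It characterizes the testable properties of limit objects (Theorem 3.4 there).
2. It shows that $\mathcal P$ is testable exactly when $\mathcal P$ is "robust" and its set of limits is testable (Theorem 3.18).
3. It derives both conditions from (c) in four claims, using a weak convergence lemma, a semicontinuity lemma for edit distance, and a cut distance estimate for a second random graph model.

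The hereditary case has several proofs. Alon and Shapira use the strong regularity lemma of [AFKS]. A shorter proof by Lovász and Szegedy [LS05] uses the limit object; see also [L, Chapter 15]. Conlon and Fox [CF] prove induced removal through a strong cylinder regularity lemma. The recent regularity-free work [CSY] concerns a different question, the quantitative equivalence of removal and container statements.

### What is new

We prove (c)⇒(b) directly from one embedding statement, Lemma 3. The contribution is the proof of that lemma, which rests on the elementary identity (5) and the pigeonhole principle. To my knowledge this argument is new. It replaces both the construction of a limit and the three stages above.

The only other ingredients are the standard counting and sampling lemmas, which [LS10] also uses. We prove both in Section 5, so no result about graphs is assumed. The only regularity argument in the paper is the short Frieze–Kannan step inside the sampling lemma.

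Two ideas are borrowed from [LS10]. One is to sample one point from each vertex interval (§2.4 there). The other is that a proper convex combination lies strictly between 0 and 1 wherever one of its terms does (§3.4, where it is used for a different purpose). The extremal choice in Lemma 3 is related in spirit to the entropy minimization of Doležal and Hladký [DH].

## 2. Notation and two standard lemmas

A *graphon* is a symmetric measurable function $W:[0,1]^2\to[0,1]$. For us it is simply a weighted graph. We write $\lambda$ for Lebesgue measure and ignore null sets. Split $[0,1]$ into equal intervals $I^n_1,\dots,I^n_n$. A graph $G$ on $[n]$ has a graphon $W_G$, equal to $1$ on $I^n_i\times I^n_j$ if $ij\in E(G)$ and to $0$ otherwise.

A *rearrangement* of $W$ is a graphon $W^\phi(x,y)=W(\phi(x),\phi(y))$, where $\phi$ is an invertible measure-preserving map of $[0,1]$. Put
$$\|D\|_\square=\sup_{S,T\subseteq[0,1]}\Big|\int_{S\times T}D\Big|,\qquad \delta_\square(U,W)=\inf_\phi\|U-W^\phi\|_\square ,$$
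where $S$ and $T$ are measurable. Then $\delta_\square$ is a pseudometric. Inside $\delta_\square$, a graph $G$ stands for $W_G$. For graphs on the same vertex set, $\delta_\square(G,H)\le 2d_1(G,H)$.

The random graph $\mathbb G(k,W)$ on $[k]$ is obtained by choosing independent uniform points $x_1,\dots,x_k\in[0,1]$ and then joining each pair $ij$ independently with probability $W(x_i,x_j)$.

In the next two lemmas, each of $X$ and $Y$ may be a graph or a graphon. For a graphon we set $|X|=\infty$.

**Lemma 1** (counting; [LS06]). *If $k\le |X|,|Y|$ and $\mathcal F$ is any set of graphs on $[k]$, then*
$$\big|\Pr(\mathbb G(k,X)\in\mathcal F)-\Pr(\mathbb G(k,Y)\in\mathcal F)\big|\le 2^{k^2}\Big(\delta_\square(X,Y)+\frac1{|X|}+\frac1{|Y|}\Big).$$

**Lemma 2** (sampling; [BCLSV]). *There is a sequence $r_k\to0$ such that, for all $X$ and all $1\le k\le|X|$,*
$$\Pr\big(\delta_\square(X,\mathbb G(k,X))\le r_k\big)\ge 2/3 .$$

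By Lemma 2, every graph is within $r_k$ of one of the finitely many graphs with at most $k$ vertices. So the set of graphs is totally bounded, and **every sequence of graphs has a $\delta_\square$-Cauchy subsequence**.

## 3. The midpoint argument

Let $(G_m)$ be a $\delta_\square$-Cauchy sequence of graphs with $|G_m|\to\infty$. For a graph or graphon $X$ put
$$\rho(X)=\lim_{m\to\infty}\delta_\square(X,G_m).$$
By the Cauchy property and the triangle inequality, the limit exists, $\rho(G_m)\to0$, and
$$|\rho(X)-\rho(Y)|\le\delta_\square(X,Y)\le\rho(X)+\rho(Y).\tag{1}$$

**Lemma 3** (embedding). *For every $\varepsilon>0$ there is $\delta>0$ with the following property. If $H$ is a graph with $\rho(H)<\delta$, then for all sufficiently large $m$ there is a graph $F$ on $V(H)$, isomorphic to an induced subgraph of $G_m$, with $d_1(F,H)<\varepsilon$.*

**Proof.** *Step 1: choosing $\delta$.* For $0<\eta\le\frac12$ define the *grey area* of a graphon $U$, and its upper limit as $\rho(U)\to0$:
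$$g_\eta(U)=\lambda\{\eta\le U\le1-\eta\},\qquad a(\eta)=\inf_{\gamma>0}\ \sup\{g_\eta(U):\rho(U)<\gamma\}.$$
The suprema are over nonempty sets because $\rho(G_m)\to0$. Thus $0\le a(\eta)\le1$, and the sequence $a(\frac12),a(\frac14),a(\frac18),\dots$ cannot increase by at least $\varepsilon/2$ at every step. Fix $\eta$ with $a(\eta/2)<a(\eta)+\varepsilon/2$. By the definition of $a(\eta/2)$, there is $\delta>0$ such that
$$g_{\eta/2}(Z)<a(\eta)+\varepsilon/2\quad\text{for every graphon $Z$ with }\rho(Z)<2\delta.\tag{2}$$

*Step 2: taking a midpoint.* Let $H$ be a graph on $[n]$ with $\rho(H)<\delta$, and let $0<\gamma<\delta$. By the definition of $a(\eta)$, there is a graphon $U$ with
$$\rho(U)<\gamma,\qquad g_\eta(U)>a(\eta)-\varepsilon/2.\tag{3}$$
By (1), $\delta_\square(U,H)<2\delta$. Rearranging $U$ preserves (3), so we may assume that $\|U-W_H\|_\square<2\delta$. The midpoint $Z=\frac12(U+W_H)$ then satisfies
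$$\rho(Z)\le\rho(H)+\|Z-W_H\|_\square<2\delta.\tag{4}$$

Let $t=|U-W_H|$, and let $B=\{t>1-\eta\}$ be the set where $U$ almost completely contradicts $H$. Since $W_H$ takes only the values $0$ and $1$, at each point $U\in\{t,1-t\}$ and $Z\in\{t/2,1-t/2\}$. Therefore
$$g_\eta(U)=\lambda\{\eta\le t\le1-\eta\},\qquad g_{\eta/2}(Z)=\lambda\{\eta\le t\}.$$
Subtracting gives
$$\boxed{\ \lambda(B)=g_{\eta/2}(Z)-g_\eta(U).\ }\tag{5}$$
By (2), (3) and (4), it follows that $\lambda(B)<\varepsilon$.

*Step 3: embedding.* Generate $\mathbb G(n,U)$ from points $x_1,\dots,x_n$. With probability $n^{-n}$ we have $x_i\in I^n_i$ for every $i$. Condition on this event, and call a pair $i<j$ *bad* if $(x_i,x_j)\in B$.

The expected number of bad pairs is at most $n^2\lambda(B)/2<\varepsilon n^2/2$. So with probability at least $\frac12$ there are fewer than $\varepsilon n^2$ of them. Given the points, each pair that is not bad agrees with $H$ with probability $1-t(x_i,x_j)\ge\eta$, independently of the others. Hence, without conditioning,
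$$\Pr\big(d_1(\mathbb G(n,U),H)<\varepsilon\big)\ \ge\ p:=\tfrac12\,n^{-n}\eta^{n^2}.$$
By Lemma 1 and (3),
$$\liminf_{m\to\infty}\ \Pr\big(d_1(\mathbb G(n,G_m),H)<\varepsilon\big)\ \ge\ p-2^{n^2}\gamma .$$
The number $p$ does not depend on $\gamma$, so the right side is positive when $\gamma$ is small enough. For all large $m$, some outcome of $\mathbb G(n,G_m)$ is therefore the required graph $F$. ∎

## 4. Proof of the theorem

The implication (b)⇒(c) is trivial.

**(c)⇒(b).** Suppose that (b) fails for some $\varepsilon>0$. Then there are graphs $G_m\in\mathcal P$ and $H_m$ with
$$|G_m|,|H_m|\to\infty,\qquad\delta_\square(G_m,H_m)\to0,\qquad d_1(H_m,\mathcal P)\ge\varepsilon .$$
Pass to a subsequence along which $(G_m)$ is Cauchy, and define $\rho$ as in Section 3. Then $\rho(H_m)\to0$.

Take $\delta_0,n_0$ from (c) applied with $\varepsilon/2$. Take $\delta$ from Lemma 3 applied with $\alpha=\min(\varepsilon/2,\delta_0/4)$. Fix one graph $H=H_j$ with $|H|\ge n_0$ and $\rho(H)<\min(\delta,\delta_0/2)$.

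For large $m$ we have $\delta_\square(H,G_m)<\delta_0/2$, and Lemma 3 gives a copy $F$ of an induced subgraph of $G_m$ with $d_1(F,H)<\alpha$. Then
$$\delta_\square(F,G_m)<2\alpha+\delta_0/2\le\delta_0,$$
so (c) gives $d_1(F,\mathcal P)<\varepsilon/2$. Hence $d_1(H,\mathcal P)<\varepsilon$, a contradiction.

**(a)⇒(b).** Given $\varepsilon$, let $k=k_\varepsilon$. Choose $\delta_0>0$ and $n_0\ge k$ with $2^{k^2}(\delta_0+2/n_0)<1/3$. For $G$ and $H$ as in (b), condition (T1) and Lemma 1 give $\Pr(\mathbb G(k,H)\in\mathcal P')>1/3$. By (T2), $d_1(H,\mathcal P)<\varepsilon$.

**(b)⇒(a).** Define
$$\mathcal P'=\{F:\ \delta_\square(F,G)\le r_{|F|}\text{ for some }G\in\mathcal P\text{ with }|G|\ge|F|\}.$$
Lemma 2 gives (T1) for every $k$. Given $\varepsilon$, take $\delta_0,n_0$ from (b), and choose $k_\varepsilon\ge n_0$ such that $2r_k<\delta_0$ for all $k\ge k_\varepsilon$.

Suppose that $k_\varepsilon\le k\le|H|$ and $\Pr(\mathbb G(k,H)\in\mathcal P')>1/3$. By Lemma 2, some outcome $F$ satisfies both $F\in\mathcal P'$ and $\delta_\square(F,H)\le r_k$. So there is $G\in\mathcal P$ with $|G|\ge k\ge n_0$ and $\delta_\square(G,H)\le2r_k<\delta_0$. By (b), $d_1(H,\mathcal P)<\varepsilon$. This proves (T2). ∎

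## 5. Proofs of the standard lemmas

The arguments in this section are known. They are included to make the proof self-contained.

A measurable function with values in $[0,1]$ is an average of indicator functions of its level sets. Hence
$$\Big|\iint D(x,y)f(x)h(y)\,dx\,dy\Big|\le\|D\|_\square\qquad\text{if }0\le f,h\le1.\tag{6}$$
If only $|f|,|h|\le1$, splitting into positive and negative parts gives the bound $4\|D\|_\square$.

For a graph $G$ on $[n]$, we can generate $\mathbb G(k,G)$ as $\mathbb G(k,W_G)$ conditioned on the points $x_i$ lying in distinct intervals $I^n_v$. Any $j$ of the points are then distributed as $j$ uniform points conditioned on lying in distinct intervals. That condition fails with probability at most $\binom j2/n$. So for graphs and graphons alike:

**(S)** The joint law of any $j$ of the points generating $\mathbb G(k,X)$ is within total variation distance $\binom j2/|X|\le\binom j2/k$ of the uniform law on $[0,1]^j$.

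**Proof of Lemma 1.** By (S) with $j=k$, it suffices to treat two graphons $U$ and $W$. For a graph $F$ on $[k]$,
$$\Pr(\mathbb G(k,U)=F)=\int\prod_{ij\in E(F)}U(x_i,x_j)\prod_{ij\notin E(F)}\big(1-U(x_i,x_j)\big)\,dx ,$$
where the products run over pairs $i<j$. Replace $U$ by $W$ one factor at a time. When treating the pair $ij$, fix all variables except $x_i$ and $x_j$. The other factors then have product $f(x_i)h(x_j)$ with $0\le f,h\le1$. By (6), the integral changes by at most $\|U-W\|_\square$.

Sum over the $\binom k2$ factors and the at most $2^{\binom k2}$ graphs in $\mathcal F$. Finally, take the infimum over rearrangements of $W$, which do not change the law of $\mathbb G(k,W)$. ∎

**Proof of Lemma 2.** Put $r_k=3\sup_{|X|\ge k}\mathbb E\,\delta_\square(X,\mathbb G(k,X))$. By Markov's inequality, we need only show that $r_k\to0$. Fix $\theta>0$ and $k\ge4$. Let $W$ be $X$ or its graphon, and let $F=\mathbb G(k,X)$ be generated by $x_1,\dots,x_k$.

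*A step function close to $W$* [FK]. For a finite measurable partition $Q$ of $[0,1]$, let $W_Q$ be obtained by averaging $W$ over products of parts. If $|\int_{S\times T}(W-W_Q)|>\theta$, refine $Q$ by $S$ and $T$ to get $Q'$. By Pythagoras and Cauchy–Schwarz,
$$\|W_{Q'}\|_2^2-\|W_Q\|_2^2=\|W_{Q'}-W_Q\|_2^2>\theta^2 .$$
Starting from the trivial partition, this can happen at most $\theta^{-2}$ times. We obtain $A=W_Q$ with $\|W-A\|_\square\le\theta$, where $Q$ has parts $V_1,\dots,V_q$ and $q\le4^{1/\theta^2}$.

Let $A'$ equal $A(x_i,x_j)$ on $I^k_i\times I^k_j$ for all $i,j\in[k]$. Put $D=W-A$ and $D'=W_F-A'$. Then
$$\delta_\square(X,F)\le\theta+\delta_\square(A,A')+\|D'\|_\square.\tag{7}$$

*The second term of (7).* Let $p_s=\lambda(V_s)$, and let $p'_s$ be the fraction of the points $x_i$ lying in $V_s$. The step functions $A$ and $A'$ have the same table of values, with parts of measures $p_s$ and $p'_s$ respectively. Rearrange $A'$ so that corresponding parts overlap in measure $\min(p_s,p'_s)$. The two functions then agree on $T\times T$, where $T$ is the union of the overlaps and $\lambda(T)=1-\frac12\sum_s|p_s-p'_s|$. Thus
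$$\delta_\square(A,A')\le\sum_s|p_s-p'_s|.$$
By (S), $\mathbb Ep'_s=p_s$ and $\mathbb E(p'_s)^2\le p_s^2+2/k$. Hence $\mathbb E\,\delta_\square(A,A')\le q\sqrt{2/k}$.

*The third term of (7).* For symmetric $K$ with $|K|\le1$, let
$$c(K)=\int K(x,y)K(y,z)K(z,w)K(w,x)\,dx\,dy\,dz\,dw .$$
We use the usual four-cycle inequalities
$$\|K\|_\square^4\le c(K)\le4\|K\|_\square.\tag{8}$$
The upper bound follows by fixing $z,w$ and applying the signed form of (6). The lower bound is Cauchy–Schwarz twice:
$$\Big|\int_{S\times T}K\Big|^2\le\int\Big(\int_SK(x,y)\,dx\Big)^2dy=\int_{S\times S}\Big(\int K(x,y)K(y,z)\,dy\Big)dx\,dz\le c(K)^{1/2}.$$

Now $c(D')$ is the average, over $(i_1,i_2,i_3,i_4)\in[k]^4$, of the product $M_{i_1i_2}M_{i_2i_3}M_{i_3i_4}M_{i_4i_1}$, where $M_{ij}=\mathbf 1_{ij\in E(F)}-A(x_i,x_j)$. Quadruples with a repeated index contribute at most $6/k$.

For distinct indices, the four factors are independent given the points, and $M_{ij}$ has conditional mean $D(x_i,x_j)$. By (S), their product has expectation at most $c(D)+12/k\le4\theta+12/k$. So $\mathbb E\,c(D')\le4\theta+18/k$. By (8) and Jensen's inequality, $\mathbb E\|D'\|_\square\le(4\theta+18/k)^{1/4}$.

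Substituting in (7) gives
$$r_k/3\le\theta+4^{1/\theta^2}\sqrt{2/k}+(4\theta+18/k)^{1/4}.$$
Let $k\to\infty$ and then $\theta\to0$. ∎

This completes the proof of the theorem.

## 6. Consequences

Nothing in this section is used above. We recover the Alon–Shapira theorem in its one-sided form, and then the two analytic characterizations through which the original proof passes.

**Corollary 4** ([AS]). *Every hereditary property $\mathcal P$ is testable with $\mathcal P'=\mathcal P$.*

**Proof.** Condition (T1) holds with probability 1. Condition (c) is trivial, so (b) holds. Given $\varepsilon$, take $k_\varepsilon$ as in the proof of (b)⇒(a). If $k_\varepsilon\le k\le |H|$ and $\Pr(\mathbb G(k,H)\in\mathcal P)>1/3$, then by Lemma 2 some outcome $F\in\mathcal P$ has $\delta_\square(F,H)\le r_k<\delta_0$. By (b), $d_1(H,\mathcal P)<\varepsilon$. ∎

Testability of a set $\mathcal R$ of graphons is defined by (T1) and (T2) with graphons as inputs, using $d_1(W,\mathcal R)=\inf_{U\in\mathcal R}\|W-U\|_1$.

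**Proposition 5** ([LS10, Theorem 3.4]). *Let $\mathcal R$ be closed under rearrangement. Then $\mathcal R$ is testable if and only if for every $\varepsilon>0$ there is $\delta_0>0$ such that $U\in\mathcal R$ and $\|W-U\|_\square<\delta_0$ imply $d_1(W,\mathcal R)<\varepsilon$.*

**Proof.** Since $\mathcal R$ is closed under rearrangement, the condition is unchanged if $\|W-U\|_\square$ is replaced by $\delta_\square(W,U)$. It is then (b) for graphons. The proofs of (a)⇒(b) and (b)⇒(a) apply verbatim, because Lemmas 1 and 2 cover graphons. ∎

Let $\overline{\mathcal P}$ be the set of graphons that are $\delta_\square$-limits of members of $\mathcal P$ with orders tending to infinity. Call $\mathcal P$ *robust* if for every $\varepsilon>0$ there is $\varepsilon'>0$ such that every sufficiently large graph $H$ with $d_1(W_H,\overline{\mathcal P})\le\varepsilon'$ has $d_1(H,\mathcal P)\le\varepsilon$.

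The last statement is itself about limit objects. For it alone we quote their existence [LS07]: every sequence of graphons has a subsequence that converges in $\delta_\square$ to a graphon.

**Corollary 6** ([LS10, Theorem 3.18]). *A graph property $\mathcal P$ is testable if and only if it is robust and $\overline{\mathcal P}$ is testable.*

**Proof.** Suppose that $\mathcal P$ is robust and $\overline{\mathcal P}$ is testable. Let $G_m\in\mathcal P$ and $H_m$ have orders tending to infinity, with $\delta_\square(G_m,H_m)\to0$. Every subsequence of $(G_m)$ has a limit point in $\overline{\mathcal P}$, so $\delta_\square(H_m,\overline{\mathcal P})\to0$. Proposition 5 and robustness give $d_1(H_m,\mathcal P)\to0$. Thus (b) holds.

Conversely, assume (b), and take $\delta_0,n_0$ for a given $\varepsilon$. Then $d_1(H,\mathcal P)<\varepsilon$ whenever $|H|\ge n_0$ and $\delta_\square(H,\overline{\mathcal P})<\delta_0$. In particular, $\mathcal P$ is robust.

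Now let $\delta_\square(W,\overline{\mathcal P})<\delta_0$. Lemma 2 gives graphs $H_m\to W$ with $|H_m|=m$. For large $m$ there are $J_m\in\mathcal P$ with $d_1(H_m,J_m)<\varepsilon$. Along a subsequence, $J_m\to U\in\overline{\mathcal P}$.

We finish with the argument of [LS10, Lemma 2.11]. Choose step functions $W'$ and $U'$ within $\varepsilon$ of $W$ and $U$ in $L^1$, each with at most $q$ parts. For a large $m$, rearrange $W$ together with $W'$, and $U$ together with $U'$, so that $\|W-W_{H_m}\|_\square$ and $\|U-W_{J_m}\|_\square$ are less than $\varepsilon/q^4$. The function $\sigma=\operatorname{sgn}(W'-U')$ is constant on each of at most $q^4$ product sets partitioning $[0,1]^2$. Hence
$$\|W-U\|_1\le\int\sigma\,(W-U)+4\varepsilon\le\int\sigma\,(W_{H_m}-W_{J_m})+6\varepsilon<8\varepsilon .$$
So $d_1(W,\overline{\mathcal P})<8\varepsilon$, and $\overline{\mathcal P}$ is testable by Proposition 5. ∎
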